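\documentclass[twocolumn,aps,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\dis}[1]{\begin{equation}\begin{split}#1\end{split}\end{equation}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\per}{{\rm per}}
\newcommand{\cJ}{{\cal J}}

\begin{document}

\title{\large\bf A CP barometer for any number of generations from the determinant of the CKM matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For three generations, each term in the determinant of a unimodular CKM matrix has the Jarlskog invariant as its imaginary part, up to sign. We extend this barometer of CP violation to $N$ generations and make it quantitative. Exactly $N!-\binom{2N}{N}/(N+1)$ of the imaginary parts are linearly independent, and the terms containing a skew-diagonal triple give a basis. The root sum square $\cJ$ of all the imaginary parts controls the norm $\nu$ of the irremovable imaginary part of the mixing matrix: every unitary matrix satisfies $\cJ/(2N)\le\nu\le C\cJ^{1/N}$, with $C$ independent of $N$. No finite set of smooth CP-odd invariants gives an exponent larger than $1/N$. We also show that the Jarlskog quartets decide CP conservation if and only if $N\le5$, and that for $N\ge 4$ the order of Jarlskog-type invariants needed is exactly $2\lfloor N/2\rfloor$.
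\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}

Since the work of Kobayashi and Maskawa \cite{KM73}, weak CP violation has been understood as the impossibility of making the quark mixing matrix $V$ real by rephasing the quark fields.\footnote{Quarks of the same charge are taken to have distinct masses, so that rephasing is the only freedom. Throughout, $N\ge3$, the operations $V^*$ and $\im V$ act element by element, and $\|\cdot\|$ is the largest singular value.} With three generations this is decided by one number, the Jarlskog invariant $J$ \cite{Jarlskog85}, which is of order $\lambda^6$ in Wolfenstein's expansion \cite{Wol83}. Kim and Seo \cite{KimSeo11} replaced that expansion by the exact form
\begin{widetext}
\dis{
V_{\rm KS}=\begin{pmatrix} c_1 & s_1c_3 & s_1s_3 \\
 -c_2s_1 & ~e^{-i\delta}s_2s_3 +c_1c_2c_3~ & -e^{-i\delta} s_2c_3+c_1c_2s_3 \\
-e^{i\delta} s_1s_2 & -c_2s_3 +c_1s_2c_3 e^{i\delta} & c_2c_3 +c_1s_2s_3 e^{i\delta}
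\end{pmatrix}, \label{eq:KS}
}
\end{widetext}
where $s_i,c_i$ are the sines and cosines of three angles and $\det V_{\rm KS}=1$. All six terms of this determinant have the imaginary part $\pm J$, and they proposed the skew-diagonal term,
\dis{
\im(-V_{13}V_{22}V_{31})=c_1c_2c_3s_1^2s_2s_3\sin\delta=J,\label{eq:KSbar}
}
as the barometer of CP violation \cite{KimSeo11,KimSeo12}. The equality of the six imaginary parts had been found earlier by Kuo and Lee \cite{KuoLee05}. Recently, Yang has used invariants containing the determinant to express the phases of various parametrizations \cite{Yang26}. These results concern three generations.

For more generations, the usual tools are the quartets $V_{ij}V_{kj}^*V_{kl}V_{il}^*$ \cite{Quartets87}. They decide CP conservation when $V$ has a row and a column without zeros \cite{Cavazos19,Bering21}, and always when $N=4$ \cite{BotellaChau86,Aguila96}. Complete sets of traces of mass matrices are known for $N=4$ \cite{GKL86,Aguila96}, and the length of the traces needed in higher dimensions has been studied recently \cite{Traces26}. These criteria tell when CP is exactly conserved. A barometer should do more: a small reading should imply that $V$ is nearly real in some phase convention. The {\L}ojasiewicz inequality guarantees some power law for a complete set of polynomial invariants, but it gives neither the best exponent nor the dependence on $N$. The difficulty lies with hierarchical matrices, since the usual reduction of one invariant to others divides by matrix elements.

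For a unitary $N\times N$ matrix and a permutation $\sigma$, we define the determinant term
\dis{
\Gamma_\sigma=\frac{{\rm sgn}\,\sigma}{\det V}\prod_{i=1}^N V_{i\sigma(i)} .
}
These numbers are rephasing invariant, and reordering rows or columns only permutes them. We take as the barometer
\dis{
\cJ^2&=\sum_\sigma(\im\Gamma_\sigma)^2\\
&=\frac12\left[\per\big(|V_{ij}|^2\big)-{\rm Re}\,\frac{\per\big(V_{ij}^2\big)}{(\det V)^2}\right],\label{eq:J}
}
where $\per$ is the permanent. For $N=3$ we have $\cJ=\sqrt6\,|J|$. The quantity to be measured is the imaginary part left in the best phase convention,
\dis{
\nu=\min_{\Phi_u,\Phi_d}\|\im(\Phi_uV\Phi_d)\|\le 1,
}
where $\Phi_{u,d}$ are diagonal phase matrices. Equivalently, $2\nu$ is the distance from $V$ to the nearest rephasing of its CP image $V^*$. Our main result is that \emph{every unitary $N\times N$ matrix satisfies}
\dis{
\frac{\cJ}{2N}\le\nu\le C\,\cJ^{1/N},\label{eq:main}
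}
\emph{with a constant $C$ independent of $N$.} No assumption is made on small or vanishing elements. The proof gives $C=6.5\times10^4$. This value is not optimized and is too large for numerical use; the content of Eq.~(\ref{eq:main}) is the exponent and the uniformity in $N$.

We first find what replaces Eq.~(\ref{eq:KSbar}) for $N$ generations, and then prove Eq.~(\ref{eq:main}). Finally we show that its exponents are optimal, and determine when the quartets fail.

\section{Independent determinant terms}\label{sec:Terms}

Let $A$ and $B$ be sets of rows and columns of equal size, and $V_{AB}$ the corresponding submatrix. The terms of $\det V$ with $\sigma(A)=B$ add up to $\det V_{AB}$ times its cofactor. By Jacobi's identity for the minors of $V^{-1}=V^\dagger$, this cofactor is $\det V\,(\det V_{AB})^*$. Hence
\dis{
\sum_{\sigma(A)=B}\Gamma_\sigma=|\det V_{AB}|^2 ,\label{eq:sumrule}
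}
and the imaginary parts in this sum cancel.

Let us call $\sigma$ \emph{skew} if there are rows $i<j<k$ with $\sigma(i)>\sigma(j)>\sigma(k)$. Then $\Gamma_\sigma$ contains the skew diagonal of a $3\times3$ submatrix. We claim that \emph{the $\im\Gamma_\sigma$ with skew $\sigma$ are linearly independent functions of $V$, and every other $\im\Gamma_\sigma$ is an integer combination of them.}

To see this, order the permutations lexicographically by $(\sigma(1),\dots,\sigma(N))$. Suppose that $\omega$ is not skew, and let $A$ be the set of rows $i$ for which $\omega(i)$ exceeds all earlier values. Then $\omega$ is increasing on $A$. It is also increasing on the complement of $A$, because a decreasing pair there, together with a larger earlier value, would be a skew triple. So $\omega$ is the first permutation which maps $A$ to $\omega(A)$, and Eq.~(\ref{eq:sumrule}) gives $\im\Gamma_\omega$ as minus a sum of imaginary parts of later terms. Repeating this eliminates all terms which are not skew.

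Now suppose that a nontrivial combination of the skew $\im\Gamma_\sigma$ vanishes for all $V$. Let $\sigma$ be the first permutation occurring in it, with the skew triple $i<j<k$. Place $V_{\rm KS}$, with $J\neq0$, in the rows $i,j,k$ and the columns $\sigma(k),\sigma(j),\sigma(i)$. Set $V_{l\sigma(l)}=1$ in every other row $l$, and set the remaining elements to zero. Only six determinant terms of this unitary matrix can be nonzero. Five of them precede $\sigma$ and so do not occur in the combination, while $|\im\Gamma_\sigma|=|J|\ne0$ by Eq.~(\ref{eq:KSbar}). This contradiction proves the claim.

The permutations which are not skew are the 321-avoiding ones, counted by the Catalan number \cite{Simion85}. The number of independent imaginary parts is therefore
\dis{
N!-\frac1{N+1}\binom{2N}{N}=1,\ 10,\ 78,\ 588,\dots\label{eq:count}
}
for $N=3,4,5,6,\dots$, and all linear relations among the $\im\Gamma_\sigma$ follow from Eq.~(\ref{eq:sumrule}). For $N=3$ the only skew term is the one chosen by Kim and Seo. The link between products of complementary minors and 321-avoiding permutations is known from the Temperley--Lieb immanants of Rhoades and Skandera \cite{Rhoades05}. What is added here is that these products account for all the linear relations which unitarity imposes on the imaginary parts.

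\section{Distance from CP conservation}\label{sec:Distance}

The first inequality in Eq.~(\ref{eq:main}) is simple. In the best phase convention $\|V-V^*\|=2\nu$. The products $\prod_iV_{i\sigma(i)}$ are distinct components of the tensor product of the rows of $V$, which is a unit vector. Conjugating the rows one at a time moves this vector by at most $2N\nu$. The eigenvalues of $V^\dagger V^*$ lie within $2\nu$ of 1, so the phase factor $\det V$ also moves by at most $2N\nu$. Thus $2\cJ=(\sum_\sigma|\Gamma_\sigma-\Gamma_\sigma^*|^2)^{1/2}\le4N\nu$.

For the second inequality we may assume that no element of $V$ vanishes, since $\nu$ and $\cJ$ are continuous. We use $|\sin(a+b)|\le|\sin a|+|\sin b|$ and its consequence
\dis{
|\im zz'|\le|\im z|+|\im z'|\quad{\rm for}\ |z|,|z'|\le1.\label{eq:subadd}
}
We also use the Schur test: $\|X\|\le b$ if the sum of the moduli in each row and in each column of $X$ is at most $b$.

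A \emph{walk} is a sequence of generation labels in which each step $x\to y$ is assigned either the factor $V_{xy}$ (a forward step) or the factor $V_{yx}^*$ (a backward step). Its \emph{amplitude} is the product of these factors. A \emph{forward walk} has only forward steps. We proceed in four stages.

\emph{(i) Closed forward walks.} We show that the columns can be ordered and rephased so that all $V_{ii}>0$ and the amplitude $Z$ of every closed forward walk of at most $2N$ steps satisfies
\dis{
|\im Z|\le N\xi,\qquad \xi=(2e)^{N/2}\cJ.\label{eq:forward}
}

Write $P_{ij}=|V_{ij}|^2$ and $\theta_\sigma=\arg\Gamma_\sigma$. For two permutations put
\dis{
m(\sigma|\rho)=\prod_{i:\,\sigma(i)\ne\rho(i)}P_{i\sigma(i)} .
}
Then $|\Gamma_\rho|^2m(\sigma|\rho)=|\Gamma_\sigma|^2m(\rho|\sigma)$. Extending the sum over $\rho$ to all maps of the labels gives $\sum_\rho m(\rho|\sigma)\le\prod_i(1+\sum_jP_{ij})=2^N$. Therefore
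\dis{
\sum_\rho|\Gamma_\rho|^2\sum_\sigma m(\sigma|\rho)\sin^2\theta_\sigma\le2^N\cJ^2 .
}
The theorem of Egorychev and Falikman \cite{vdW81} states that a nonnegative $N\times N$ matrix with unit row and column sums has a permanent of at least $N!/N^N$. Thus $\sum_\rho|\Gamma_\rho|^2=\per\,P\ge N!/N^N\ge e^{1-N}$, and some $\rho$ satisfies
\dis{
\sum_\sigma m(\sigma|\rho)\sin^2\theta_\sigma\le2^Ne^{N-1}\cJ^2\le\xi^2/2 .\label{eq:rho}
}
Order the columns so that $\rho$ is the identity, and rephase them so that $V_{ii}>0$.

A closed forward walk through two or more distinct labels, each visited once, defines a cyclic permutation $\sigma$. Its amplitude $z$ has $|z|^2=m(\sigma|\rho)\le1$ and $\arg z=\theta_\sigma-\theta_\rho$ modulo $\pi$. Since $m(\rho|\rho)=1$, Eq.~(\ref{eq:rho}) and the Cauchy--Schwarz inequality give
\dis{
|\im z|\le|z||\sin\theta_\sigma|+|\sin\theta_\rho|\le\xi .
}
A closed forward walk of at most $2N$ steps splits into at most $N$ such cycles and some diagonal elements. Equation (\ref{eq:forward}) now follows from Eq.~(\ref{eq:subadd}).

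\emph{(ii) Removing backward steps.} Let $F(x,y)$ be the largest modulus of the amplitude of a forward walk from $x$ to $y$, and $G(x,y)$ the same for all walks. Both maxima are attained by walks without repeated labels, $F(x,x)=G(x,x)=1$, and $G$ is symmetric. We show that unitarity implies
\dis{
G(x,y)\le25^{N-1}F(x,y).\label{eq:reverse}
}

Fix $x$. Relabel rows and columns simultaneously so that $x=1$ and the numbers $F_a=F(1,a)$ satisfy $1=F_1\ge\dots\ge F_N>0$. By definition $|V_{ab}|\le F_b/F_a$. Put $h_\ell=\log_5(F_\ell/F_{\ell+1})\ge0$ for $1\le\ell<N$. For an interval $I$ of these indices, write $|I|$ for its size and $h(I)=\sum_{\ell\in I}h_\ell$. Consider the vectors $t$ with $t_\ell\ge0$ and
\dis{
t(I)\le\max\{0,\ h(I)-|I|\}\quad\text{for all intervals }I.\label{eq:LP}
}
They form a nonempty compact set. Choose one with the largest $\sum_\ell t_\ell$.

Each $\ell$ lies in an interval where Eq.~(\ref{eq:LP}) is an equality, as otherwise $t_\ell$ could be increased. On such an interval $h(I)-t(I)\le|I|$. A minimal cover of the indices by such intervals covers no index more than twice. Also $t_\ell\le h_\ell$, by Eq.~(\ref{eq:LP}) for $I=\{\ell\}$. Hence $\sum_\ell(h_\ell-t_\ell)\le2(N-1)$, and the weights
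\dis{
\phi_a=5^{-(t_1+\dots+t_{a-1})}
}
satisfy $\phi_1=1$ and $\phi_a\le25^{N-1}F_a$. If $\phi_a>\phi_b$, then $a<b$ and $t(I)>0$ for $I=\{a,\dots,b-1\}$. In that case Eq.~(\ref{eq:LP}) gives
\dis{
|V_{ab}|\,\phi_a/\phi_b\le5^{t(I)-h(I)}\le5^{-(b-a)} .\label{eq:decay}
}

We transfer this estimate to $V_{ba}$ by conjugating with the weights, in the spirit of Combes and Thomas \cite{Combes73}. Let $D={\rm diag}(\phi_a)$ and $\hat X=DXD^{-1}$. Split $V=T+U$, where $U$ contains the elements with $\phi_a>\phi_b$. By Eq.~(\ref{eq:decay}) and the Schur test, $\|U\|$ and $\|\hat U\|$ are at most $1/4$. As $V$ is unitary, $T$ is invertible and $\|T^{-1}\|\le4/3$. The matrix $T$ is block triangular, so $(T^{-1})_{ab}$ also vanishes for $\phi_a>\phi_b$. On the other elements $\phi_a/\phi_b=e^{-|\ln\phi_a-\ln\phi_b|}$, and consequently
\dis{
\hat T^{-1}=\int_{-\infty}^\infty\frac{ds}{\pi(1+s^2)}\,D^{is}\,T^{-1}D^{-is}.
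}
This is an average of unitary conjugates of $T^{-1}$, so $\|\hat T^{-1}\|\le4/3$. The Neumann series yields
\dis{
\|(\hat T+\hat U)^{-1}-\hat T^{-1}\|\le\frac43\sum_{n\ge1}3^{-n}=\frac23 .
}
But $(\hat T+\hat U)^{-1}=DV^\dagger D^{-1}$. Taking the $(ab)$ element with $\phi_a>\phi_b$, we find $|V_{ba}|\phi_a/\phi_b\le2/3$. Together with Eq.~(\ref{eq:decay}), this proves
\dis{
w_{ab}\equiv\max\{|V_{ab}|,|V_{ba}|\}\le\phi_b/\phi_a
}
for all $a,b$, the case $\phi_a\le\phi_b$ being trivial. Multiplying along a walk gives $G(1,y)\le\phi_y$, and Eq.~(\ref{eq:reverse}) follows.

\emph{(iii) All closed walks.} We show that the amplitude $Z$ of any closed walk of $k$ steps satisfies
\dis{
|\im Z|\le2kNL\xi,\qquad L=625^{N-1}.\label{eq:closed}
}

Let $r$ be the starting label. For each label $x$, choose forward walks $r\to x$ and $x\to r$ which attain $F$ and have at most $N-1$ steps. Call their phases $\alpha_x$ and $\beta_x$.

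Suppose that $V_{xy}$ or $V_{xy}^*$ is a factor of $Z$. The rest of the walk consists of two pieces joining $r$ to $x$ and to $y$, so $G(r,x)|V_{xy}|G(y,r)\ge|Z|$. By Eq.~(\ref{eq:reverse}), the closed forward walk $r\to x\to y\to r$ has an amplitude of modulus at least $|Z|/L$. The same holds for $r\to y\to r$, since $G(r,y)G(y,r)\ge|Z|$. With $\epsilon=NL\xi/|Z|$, Eq.~(\ref{eq:forward}) gives
\dis{
|\sin(\alpha_x+\arg V_{xy}+\beta_y)|&\le\epsilon,\\
|\sin(\alpha_y+\beta_y)|&\le\epsilon .
}
Hence $|\sin(\arg V_{xy}+\alpha_x-\alpha_y)|\le2\epsilon$. It follows that the phase $\chi$ of each step $a\to b$, forward or backward, obeys $|\sin(\chi+\alpha_a-\alpha_b)|\le2\epsilon$. The $\alpha$'s cancel around the walk, so $|\sin\arg Z|\le2k\epsilon$. This is Eq.~(\ref{eq:closed}).

\emph{(iv) The phase convention.} Fix $0<\tau\le1$ and put $q=13/12$. For each label $i$, rank the numbers $w_{ij}$ with $j\ne i$ in decreasing order. Let $n_i$ be the largest rank $n\ge1$ whose entry is at least $\tau q^{-n}$, with $n_i=0$ if there is none. Join $i$ to the labels of ranks $1,\dots,n_i$. This defines an undirected graph in which $\deg i\ge n_i$. The labels not joined to $i$ satisfy
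\dis{
\sum_{j\ne i,\ j\ {\rm not\ joined\ to}\ i}w_{ij}\le\tau\sum_{n\ge1}q^{-n}=12\tau ,\label{eq:dropped}
}
while each edge has $w_{ij}\ge\tau q^{-\deg i-\deg j}$.

In each connected component, choose a root and a spanning tree of shortest paths from it. Any vertex is adjacent to at most three vertices of a shortest path, so the degrees along such a path add up to at most $3N$. This is the counting used in the standard bounds on graph diameters \cite{Erdos89}. The tree path between two vertices has at most $N-1$ edges and consists of at most two shortest paths. The product of the $w$'s along it is therefore at least
\dis{
\tau^{N-1}q^{-12N}\ge\tau^{N-1}e^{-N}.\label{eq:path}
}

Now rephase $V\to\Phi V\Phi^\dagger$ so that, on each tree edge, an element of modulus $w_{ij}$ is real. This changes neither the diagonal nor the amplitudes of closed walks. Let $i$ and $j$ be joined in the graph. The tree path from $j$ to $i$, taken with these real elements, has a real amplitude whose modulus is bounded below by Eq.~(\ref{eq:path}). Closing it with the factor $V_{ij}$ gives a walk of at most $N$ steps. By Eq.~(\ref{eq:closed}),
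\dis{
|\im V_{ij}|\le2N^2L\xi\,e^N\tau^{1-N}.
}
The Schur test and Eq.~(\ref{eq:dropped}) now give
\dis{
\nu&\le12\tau+\frac{2N^3}{625}\big(625\,e\sqrt{2e}\big)^N\cJ\,\tau^{1-N}\\
&\le12\tau+5000^N\cJ\,\tau^{1-N},
}
where we used $625\,e\sqrt{2e}<4000$ and $2N^3/625<(5/4)^N$. So $\nu\le13\tau$ whenever $5000\,\cJ^{1/N}<\tau\le1$. The same holds for $\tau>1$, because $\nu\le1$. This proves Eq.~(\ref{eq:main}) with $C=6.5\times10^4$.

For $N=3$ one may take $C=1$. Order the quarks so that $\mu=|V_{13}|$ is the smallest modulus. The Chau--Keung form \cite{ChauKeung84}, with phase $\delta_{13}$, has $\|\im V\|=\mu|\sin\delta_{13}|$ and
\dis{
|J|=|V_{11}V_{12}||V_{23}V_{33}|\,\frac{\mu|\sin\delta_{13}|}{1-\mu^2}.
}
Each of the first two factors is at least $\mu\sqrt{1-2\mu^2}$, and $\mu^2\le1/3$. Hence $\nu^3\le2|J|\le\cJ$.

\section{Extremal mixing patterns}\label{sec:Patterns}

To compare $\cJ$ with other possible barometers, we use the Jarlskog-type invariants of order $2k$,
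\dis{
Q=V_{i_1j_1}V^*_{i_2j_1}V_{i_2j_2}V^*_{i_3j_2}\cdots V_{i_kj_k}V^*_{i_1j_k},\label{eq:Q}
}
with $k\ge2$ distinct rows and $k$ distinct columns. In the best phase convention every element has $|\im V_{ij}|\le\nu$. For $Q\ne0$ this implies
\dis{
|\sin\arg Q|\le\nu\sum_{(ij)\ {\rm in}\ Q}|V_{ij}|^{-1}.\label{eq:lower}
}

First, \emph{no finite set of smooth CP-odd rephasing invariants $f_a$ satisfies $\nu\le C'(\sum_af_a^2)^{\gamma/2}$ with $\gamma>1/N$, even if $C'$ depends on $N$.} Here CP-odd means $f_a(V^*)=-f_a(V)$. Arrange the generations on a ring, and take $V=e^K$ with
\dis{
K_{i,i+1}=z_i,\qquad K_{i+1,i}=-z_i^*\qquad(i\ {\rm mod}\ N)
}
and all other elements of $K$ zero. For $z=\varepsilon(1,\dots,1,i)$ with $\varepsilon\to0^+$, the invariant $Q=\prod_iV_{i,i+1}V^*_{i+1,i+1}$ has the phase $\pi/2+{\cal O}(\varepsilon)$. Equation (\ref{eq:lower}) gives $\nu\ge\varepsilon/N+{\cal O}(\varepsilon^2)$.

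On the other hand, $f_a$ is unchanged by $K\to\Phi K\Phi^\dagger$. A monomial $\prod_iz_i^{m_i}(z_i^*)^{n_i}$ can therefore occur in its Taylor expansion only if $m_i-n_i$ is independent of $i$. Below degree $N$ this forces $m_i=n_i$. Such a monomial is even under $z\to z^*$ and cannot occur in a CP-odd function. Thus $f_a={\cal O}(\varepsilon^N)$, which proves the statement. The linear power on the left of Eq.~(\ref{eq:main}) is also optimal. For $V_{\rm KS}\oplus{\bf 1}$ with fixed generic angles and $\delta\to0$, both $\nu$ and $\cJ$ are of order $\delta$.

Second, the sum of squares in Eq.~(\ref{eq:J}) cannot be replaced by a higher power without losing the uniformity in $N$. Let $\cJ_p=(\sum_\sigma|\im\Gamma_\sigma|^p)^{1/p}$ with $2\le p\le\infty$. Then \emph{the best constant in $\nu\le C'\cJ_p^{1/N}$ is of order $N^{1/2-1/p}$.} The upper bound follows from Eq.~(\ref{eq:main}) and H\"older's inequality, $\cJ\le(N!)^{1/2-1/p}\cJ_p$. For the lower bound put $n=N-3$ and take $V=V_{\rm KS}\oplus H$ with $J\ne0$, where
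\dis{
H_{ab}=\frac1{\sqrt n}\Big(\cos\frac{2\pi ab}{n}+\sin\frac{2\pi ab}{n}\Big)
}
is the real orthogonal Hartley matrix. Here $\nu(V)\ge\nu(V_{\rm KS})>0$ for all $N$. Since $|\Gamma_\sigma|\le(2/n)^{n/2}$ and $\sum_\sigma|\Gamma_\sigma|^2\le1$, we have $\cJ_p\le(2/n)^{n(1/2-1/p)}$. So $\cJ_p^{1/N}={\cal O}(N^{1/p-1/2})$, as required. In particular, reading only the largest single $|\im\Gamma_\sigma|$ costs a factor of order $\sqrt N$.

Finally, \emph{$V$ conserves CP if all invariants (\ref{eq:Q}) of order at most $\max\{4,2\lfloor N/2\rfloor\}$ are real, and this order cannot be lowered.} Consider the graph whose $2N$ vertices are the rows and the columns, with an edge for each nonzero element. Its cycles correspond to the nonzero invariants $Q$. If all of them are real, rephasing a spanning forest to be real makes $V$ real.

Otherwise take a shortest nonreal cycle, and suppose that its length is $2k\ge6$. It has no chord, since a chord would express its phase as the sum of the phases of two shorter cycles. Also, no outside vertex has three neighbors on it. Three such neighbors would divide the cycle into arcs of lengths between 2 and $2k-4$, and its phase would be the sum of the phases of three cycles of length at most $2k-2$.

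Now let $v$ be a vertex of the cycle. Its two neighbors on the cycle are orthogonal rows or orthogonal columns. Their scalar product receives a nonzero contribution from $v$, so they have a second common neighbor $v'$. As there is no chord and $2k\ge6$, the vertex $v'$ lies outside the cycle. Different vertices $v$ have different pairs of neighbors, and no outside vertex has three neighbors on the cycle, so all the $v'$ are distinct. The graph thus has at least $4k$ vertices, and $2k\le N$.

For $N\le5$ the quartets therefore suffice, and there is no lower order. For $N=2k\ge6$, consider one step of a quantum walk on a ring with flux,
\dis{
V={\bf 1}_k\otimes\Pi_++S\otimes\Pi_-,\quad
\Pi_\pm=\frac12\begin{pmatrix}1&\pm1\\ \pm1&1\end{pmatrix},
}
where the nonzero elements of $S$ are $S_{a,a+1}=1$ for $a<k$ and $S_{k1}=i$. It is unitary because $\Pi_\pm$ are complementary orthogonal projectors. The $k$ pairs of rows and the $k$ pairs of columns alternate around a ring of length $2k$. Modulo $\pi$, the phase of a cycle is $\pi/2$ times its winding number around this ring. All invariants of order below $2k$ are therefore real, while a cycle going once around the ring is imaginary. For odd $N$ we add an unmixed generation. The smallest example is
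\dis{
V=\frac12\begin{pmatrix}
1&1&1&-1&0&0\\ 1&1&-1&1&0&0\\ 0&0&1&1&1&-1\\ 0&0&1&1&-1&1\\ i&-i&0&0&1&1\\ -i&i&0&0&1&1
\end{pmatrix}.
}
All its quartets are real, so every unitarity polygon collapses to a line. The determinant terms detect the CP violation at once: $\det V=i$, and the diagonal term is $\Gamma_{\rm id}=-i/64$.

For $N=4$ our criterion agrees with Refs.~\cite{BotellaChau86,Aguila96}. Section 3.3 of Ref.~\cite{Bering21} argues, by an infinitesimal parameter count, that $4\times4$ unitary matrices with a vanishing skew diagonal escape the quartet test. They do not. The graph of that pattern is a cube, its six faces are the nonvanishing quartets, and every cycle is a sum of faces. The cases with degenerate masses treated in that paper are outside our setting.

\section{Conclusion}

We have extended the Kim--Seo barometer to any number of generations. The single product $V_{13}V_{22}V_{31}$ is replaced by the determinant terms containing a skew-diagonal triple, whose number is given by Eq.~(\ref{eq:count}). The barometer $\cJ$ bounds the distance from CP conservation on both sides, with optimal exponents and with an upper constant independent of $N$. In Wolfenstein's power counting, an irremovable imaginary part of order $\lambda^p$ must appear in the determinant terms at an order between $\lambda^p$ and $\lambda^{Np}$, and no finite set of smooth CP-odd invariants can guarantee an earlier appearance. The quartets remain a complete test up to five generations and fail from six on. The best value of $C$ is left open.

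\end{document}
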